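\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\D}{\Delta}
\newcommand{\z}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Jst}{J_{\operatorname{st}}}
\newcommand{\dcst}{d^c_{\operatorname{st}}}
\DeclareMathOperator{\Hess}{Hess}

\title[Extremal disks and Green functions of nice domains]
{Extremal disks and Green functions\\ of nice almost complex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

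\begin{abstract}
A short proof is given of the theorem of Patrizio and Spiro on extremal
disks and Green functions of very nice almost complex domains of circular
type. It rests on an identity between two $1$-forms and on the maximum
principle. The proof applies to all nice domains whose normal form
satisfies a pointwise taming condition, and it requires no pseudoconvexity
of the ambient manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a smoothly bounded domain in an almost complex manifold $(M,J)$
and let $x_o\in D$. One says that $D$ is {\it of circular type} with center
$x_o$ when the stationary disks centered at $x_o$ form a singular foliation
$\cF^{(x_o)}$, modeled on the foliation of the unit ball $B^n$ by straight
disks. The two foliations correspond under a generalized Riemann map
$\Phi:B^n\to D$, and the ball with the structure $J'=\Phi^*J$ is the
{\it normal form} of $D$ (see \S\ref{normal}). Such maps go back to
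Lempert's work on convex domains (\cite{Le}) and were carried over to
almost complex manifolds by Coupet, Gaussier and Sukhov (\cite{CGS}).

In Lempert's setting, the stationary disks are extremal and
$u=\log|\Phi^{-1}|^2$ is plurisubharmonic. Both properties can fail when
$J$ is not integrable (\cite{GJ,PS}). Patrizio and Spiro therefore singled
out the {\it nice} normal forms, in which $J'$ preserves the standard
contact distribution of each sphere centered at $0$, and the smaller class
of {\it very nice} ones. Their main theorem (\cite{PS}, Thm.~5.10) states
that, if $M$ is strongly pseudoconvex and $J'$ is very nice and
sufficiently close to the standard structure $\Jst$, then:
\begin{itemize}
\item[a)] every disk of $\cF^{(x_o)}$ is extremal for the Kobayashi metric;
\item[b)] $u$ is the Green function of $D$ with pole at $x_o$;
\item[c)] the kernels of the $J$-Hessian of $u$ form an integrable
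distribution, whose leaves have the disks of $\cF^{(x_o)}$ as closures.
\end{itemize}
In \cite{PS}, claim (a) is approached variationally. The canonical lifts of
$J$ to $TM$ and $T^*M$ are used to show that the disks are critical
(Thm.~4.3 and Prop.~4.6), and the passage from critical to locally extremal
disks is a theorem of Gaussier and Joo (\cite{GJ}). Claim (b) is proved
separately, for nice structures that are $\cC^1$-close to $\Jst$, by a
block decomposition of the Hessian and a continuity argument (Thm.~5.8).

In this paper all three claims are derived from the observation that, on a
nice normal form,
$$du\circ J'=du\circ\Jst\ .$$
Thus the $2$-form $dd^cu$ does not depend on $J'$, and the Levi form of $u$
is given by a formula containing no derivatives of $J'$. This formula
yields (c), the Monge-Amp\`ere equation and the plurisubharmonicity of $u$.
The last property gives (a) by the Schwarz lemma. Canonical lifts,
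variations of disks and the theorem of \cite{GJ} are not needed, and from
\cite{PS} we use only definitions. The hypotheses also become weaker: nice
replaces very nice, the pointwise bound $\|J'-\Jst\|<1$ is enough, and $M$
is arbitrary.

The tools themselves are classical. The above identity is the mechanism
that makes the radial coordinate of a symplectization plurisubharmonic (see
\cite{Ho}), and our positivity condition is Gromov's taming (\cite{Gr}).
Estimating the Kobayashi metric by plurisubharmonic functions with a
logarithmic pole is the method of Sibony (\cite{Si}; see also \cite{Kl}),
applied to almost complex manifolds in \cite{GS}. For integrable
structures, the fact that the Monge-Amp\`ere leaves of a domain of circular
type are extremal is due to Patrizio (\cite{Pt}). Our contribution is to
notice that these tools can replace the variational theory on nice domains.

After recalling the definitions in \S 2, we compute the Levi form of $u$ in
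\S 3. In \S 4 we prove the extremality of the disks and the uniqueness of
the Green function, and we collect the results in Theorem \ref{main}.

\bigskip
\noindent{\it Notation.} We write $\D$ for the unit disk of $\bC$,
$S=\partial B^n$ for the unit sphere, and $\langle\cdot,\cdot\rangle$ for
the real Euclidean product of $\bC^n$. For a map $g$ defined on $\D$, we
set $g'=\partial g/\partial(\operatorname{Re}\z)$. The constant $-\infty$
counts as a subharmonic function.

\section{Preliminaries}

\subsection{Levi forms, Green functions and extremal disks}
For a real $\cC^2$ function $h$ on an open subset of $(M,J)$, let
$d^ch=-dh\circ J$. The {\it Levi form} of $h$ is $\cL(h)(X)=dd^ch(X,JX)$.
If $X$ is extended to a vector field, the formula for the differential of a
$1$-form gives
$$\cL(h)(X)=X(Xh)+JX(JXh)+dh(J[X,JX])\ .$$
It follows that $\cL(h)\le0$ at any local maximum of $h$, and that
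\begin{equation}\label{exp}
\cL(e^h)(X)=e^h\left(\cL(h)(X)+dh(X)^2+dh(JX)^2\right).
\end{equation}
For a $J$-holomorphic disk $g$ one has $g^*d^ch=\dcst(h\circ g)$, where
$\dcst$ is the operator of $\Jst$. Taking differentials,
\begin{equation}\label{lap}
4\,\frac{\partial^2(h\circ g)}{\partial\z\,\partial\bar\z}=\cL(h)(g')\ .
\end{equation}
An upper semicontinuous function is {\it $J$-plurisubharmonic} when its
pull-back by every $J$-holomorphic disk is subharmonic.

The {\it $J$-Hessian} $\Hess(h)$ is the symmetric bilinear form obtained by
polarizing $\cL(h)$, so that $2\Hess(h)(X,Y)=(dd^ch+J^*dd^ch)(X,JY)$.
Hence, if $\dim M=2n$, the {\it Monge-Amp\`ere equation}
\begin{equation}\label{MA}
(dd^ch+J^*dd^ch)^n=0
\end{equation}
holds at a point exactly when $\Hess(h)$ has a non-zero kernel there.

\begin{definition}\label{green}
Identify a neighborhood of $x_o\in D$ with a neighborhood of $0\in\bC^n$ by
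a chart centered at $x_o$. An {\it (almost pluricomplex) Green function} of
$D$ with pole at $x_o$ is a continuous function
$w:\overline D\to[-\infty,0]$ such that
\begin{itemize}
\item[i)] $w=0$ on $\partial D$ and $w(x)/\log|x|^2\to1$ as $x\to x_o$;
\item[ii)] $w$ is $J$-plurisubharmonic on $D$;
\item[iii)] $w$ is a $\cC^2$ solution of \eqref{MA} on $D\setminus\{x_o\}$.
\end{itemize}
\end{definition}

This is Def.~5.5 of \cite{PS}, with the pole normalized to match the
function $u=\log|\Phi^{-1}|^2$ of their theorem. For the normalization
$\log|x|$, divide by $2$.

Finally, a $J$-holomorphic disk $f:\D\to D$ is {\it extremal for the
Kobayashi metric} if every $J$-holomorphic $g:\D\to D$ with $g(0)=f(0)$ and
$g'(0)=\lambda f'(0)$, $\lambda>0$, has $\lambda\le1$.

\subsection{Domains of circular type and their normal forms}\label{normal}
Let $D$ be of circular type with center $x_o$ (\cite{PS}, Def.~3.1 and
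\S3.2). Fix an identification $(T_{x_o}D,J)\simeq(\bC^n,\Jst)$ and a chart
centered at $x_o$ that induces it. We need only the following defining
properties of the Riemann map $\Phi$ that puts $D$ in normal form.
\begin{itemize}
\item[(R1)] $\Phi:\overline{B^n}\to\overline D$ is a homeomorphism with
$\Phi(0)=x_o$, and it maps $B^n\setminus\{0\}$ diffeomorphically onto
$D\setminus\{x_o\}$.
\item[(R2)] The map $(\z,v)\mapsto\Phi(\z v)$ is smooth on $\D\times S$
(because $\Phi$ is smooth on the blow-up of $B^n$ at $0$).
\item[(R3)] The disks of $\cF^{(x_o)}$ are the maps $f_v(\z)=\Phi(\z v)$,
$v\in S$. They are $J$-holomorphic, and $f_v'(0)=\mu(v)v$ with $\mu(v)$
real and non-zero.
\end{itemize}
The function $\mu$ is continuous on the connected set $S$. Changing the
sign of the identification if necessary, we may assume that $\mu>0$.

The {\it standard exhaustion} of $D$ is $\tau=|\Phi^{-1}|^2$, and we set
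$u=\log\tau$. By (R2), (R3) and Taylor's formula, in the chosen chart
\begin{equation}\label{taylor}
\Phi(rv)=r\mu(v)v+O(r^2)\qquad\text{as } r\to0^+,\
\text{uniformly in } v\in S\ .
\end{equation}
Since $\Phi$ is a homeomorphism and $S$ is compact, this implies
\begin{equation}\label{pole}
u(x)=\log|x|^2+O(1)\qquad\text{as } x\to x_o\ .
\end{equation}

For $z\in B^n\setminus\{0\}$, let $\cZ_z=\bC z$ and $\cH_z=\cZ_z^\perp$,
and denote by $X^\cH$ the component in $\cH_z$ of a vector
$X\in T_zB^n=\cZ_z\oplus\cH_z$. By (R3), the punctured straight disks are
holomorphic for $J'=\Phi^*J$, that is,
\begin{equation}\label{radial}
J'=\Jst\quad\text{on}\ \cZ\ .
\end{equation}
The normal form $(B^n,J')$ is {\it nice} if $J'\cH=\cH$. It is {\it very
nice} if, along each straight disk $\z\mapsto\z v$, the space of vector
fields $\z\mapsto\z X$, $X\in(\bC v)^\perp$, is $J'$-invariant (\cite{PS},
Def.~4.5). The values of these fields at $\z\ne0$ fill $\cH_{\z v}$, so a
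very nice normal form is nice.

\begin{definition}
We call the normal form {\it tame} if it is nice and
$$\langle\Jst X,J'X\rangle>0\qquad\text{for all}\ 0\ne X\in\cH\ .$$
\end{definition}

A nice normal form is tame as soon as the operator norm of $J'-\Jst$ on
$\cH_z$ is less than $1$ at each $z\neq0$, because
\begin{equation}\label{close}
\langle\Jst X,J'X\rangle\ge|X|^2-|X|\,|(J'-\Jst)X|\ .
\end{equation}

\section{The Levi form of the standard exhaustion}

In the computations of this section we identify $(D\setminus\{x_o\},J)$
with $(B^n\setminus\{0\},J')$ by means of $\Phi$, so that $u=\log|z|^2$.

\begin{lem}\label{key}
If the normal form is nice, then for all $z\ne0$ and $X\in T_zB^n$
\begin{equation}\label{levi}
\cL(u)(X)=\frac{4}{|z|^2}\,\langle\Jst X^\cH,J'X^\cH\rangle\ .
\end{equation}
\end{lem}

\begin{proof}
The $1$-forms $du\circ J'$ and $du\circ\Jst$ agree on $\cZ$ by
\eqref{radial}. Both vanish on $\cH$, since both structures preserve $\cH$
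and $du|_\cH=0$. Hence they are equal, and
$$dd^cu=d\dcst\log|z|^2\ .$$
The right hand side is the pull-back of the Fubini-Study form, namely
$$(d\dcst\log|z|^2)(X,Y)=4|z|^{-2}\langle\Jst X^\cH,Y^\cH\rangle\ .$$
(By unitary invariance it suffices to check this at $z=(r,0,\dots,0)$,
where the form equals $4r^{-2}\sum_{j\ge2}dx^j\wedge dy^j$.) Now take
$Y=J'X$ and note that $(J'X)^\cH=J'X^\cH$, because $J'$ preserves $\cZ$ and
$\cH$.
\end{proof}

\begin{prop}\label{psh}
If the normal form is tame, then:
\begin{itemize}
\item[i)] $\cL(u)\ge0$ and $\ker\Hess(u)=\cZ$ on $D\setminus\{x_o\}$;
\item[ii)] $\cL(\tau)$ is positive definite on $D\setminus\{x_o\}$;
\item[iii)] $u$ is a Green function of $D$ with pole at $x_o$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{levi}, $\cL(u)(X)\ge0$, with equality exactly when $X\in\cZ$. The
kernel of a semidefinite form is its set of null vectors, so (i) holds.
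Claim (ii) follows from (i) and \eqref{exp}, since for $X=cz\in\cZ_z$ one
has $du(X)^2+du(J'X)^2=4|c|^2$.

The function $u:\overline D\to[-\infty,0]$ is continuous, vanishes on
$\partial D$, has the required pole by \eqref{pole}, and solves \eqref{MA}
by (i). If $g:\D\to D$ is $J$-holomorphic, then $u\circ g$ is subharmonic
on the open set $\{g\ne x_o\}$ by (i) and \eqref{lap}. At all other points
it equals $-\infty$, so the sub-mean value inequality is trivial there.
Thus $u$ is $J$-plurisubharmonic on $D$.
\end{proof}

\section{Extremal disks and Green functions}

\subsection{Extremality of the disks}
We use the Schwarz lemma in the following standard form.

\begin{lem}\label{schwarz}
Let $s\le0$ be subharmonic on $\D$, with
$\liminf_{\z\to0}s(\z)/\log|\z|^2\ge1$. Then $s(\z)\le\log|\z|^2$ for
$0<|\z|<1$.
\end{lem}

\begin{proof}
For $\ve>0$, the function $s-(1-\ve)\log|\z|^2$ is subharmonic on
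$\D\setminus\{0\}$, tends to $-\infty$ at $0$, and has upper limit at most
$0$ on $\partial\D$. By the maximum principle it is non-positive. Let
$\ve\to0$.
\end{proof}

\begin{prop}\label{extremal}
If the normal form is tame, each disk $f_v$ is extremal for the Kobayashi
metric of $D$.
\end{prop}

\begin{proof}
Let $g:\D\to D$ be $J$-holomorphic, with $g(0)=x_o$ and
$g'(0)=\lambda f_v'(0)$, $\lambda>0$. The function $u\circ g$ is negative,
and it is subharmonic by Proposition \ref{psh}. In the chart at $x_o$ we
have $g(\z)=O(|\z|)$, so \eqref{pole} gives $u\circ g\le\log|\z|^2+O(1)$
near $0$. By Lemma \ref{schwarz},
$$|\Phi^{-1}(g(\z))|\le|\z|\ .$$
For $0<t<1$ we may therefore write $g(t)=\Phi(r_tv_t)$, with $v_t\in S$ and
$0\le r_t\le t$. By \eqref{taylor},
$$\lambda\mu(v)v=\lim_{t\to0^+}\frac{g(t)}{t}
=\lim_{t\to0^+}\frac{r_t}{t}\,\mu(v_t)v_t\ .$$
Comparing directions we get $v_t\to v$, and comparing lengths we then get
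$r_t/t\to\lambda$. Hence $\lambda\le1$.
\end{proof}

\subsection{Uniqueness of the Green function}
The second half of the next proof is the usual comparison argument, which
also appears in \cite{PS}, Thm.~5.4. We perturb by $\tau$ itself, so that
no exhaustion of $M$ is needed.

\begin{prop}\label{unique}
If the normal form is tame, any Green function $w$ of $D$ with pole at
$x_o$ is equal to $u$.
\end{prop}

\begin{proof}
By \eqref{pole}, $w/u\to1$ at $x_o$. Since $u\circ f_v=\log|\z|^2$, Lemma
\ref{schwarz} gives $w\circ f_v\le u\circ f_v$. The disks $f_v$ cover $D$,
so $w\le u$.

For the opposite inequality, let $\ve>0$ and consider
$$h=(1+\ve)u+\ve\tau-w\qquad\text{on}\ \overline D\setminus\{x_o\}\ .$$
This function is continuous and tends to $-\infty$ at $x_o$. As
$\overline D$ is compact, $h$ attains its maximum at some point $y$. If
$y\in D$, equation \eqref{MA} provides a vector $0\ne X\in T_yD$ with
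$\cL(w)(X)=0$, and Proposition \ref{psh} gives
$$\cL(h)(X)\ge\ve\,\cL(\tau)(X)>0\ ,$$
which is impossible at a maximum. Therefore $y\in\partial D$ and
$h\le h(y)=\ve$. Letting $\ve\to0$, we obtain $u\le w$.
\end{proof}

\subsection{The main theorem and concluding remarks}
The preceding propositions give the following result, which contains
Thm.~5.10 of \cite{PS}.

\begin{theo}\label{main}
In an arbitrary almost complex manifold $(M,J)$, let $D$ be a domain of
circular type with center $x_o$ and standard exhaustion $\tau$. Suppose
that its normal form $(B^n,J')$ is tame. This holds, in particular, if it
is nice (or very nice) and $\|J'_z-\Jst\|<1$ in operator norm for all
$z\ne0$. Then:
\begin{itemize}
\item[a)] every disk of $\cF^{(x_o)}$ is extremal for the Kobayashi metric
of $D$;
\item[b)] $D$ has exactly one almost pluricomplex Green function with pole
at $x_o$, namely $u=\log\tau$;
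\item[c)] $\ker\Hess(u)$ is an integrable distribution on
$D\setminus\{x_o\}$, and the disks of $\cF^{(x_o)}$ are the closures in $D$
of its leaves.
\end{itemize}
\end{theo}

\begin{proof}
The sufficient condition for tameness is \eqref{close}. Claim (a) is
Proposition \ref{extremal}, and (b) follows from Propositions
\ref{psh}\,(iii) and \ref{unique}. By Proposition \ref{psh}\,(i),
$\ker\Hess(u)$ is the image under $\Phi$ of $\cZ$, the tangent distribution
to the fibers of $B^n\setminus\{0\}\to\bC P^{n-1}$. It is therefore
integrable, with leaves $f_v(\D\setminus\{0\})$. By (R1), their closures in
$D$ are the disks $f_v(\D)$.
\end{proof}

\begin{rem}
The proof uses the disks only through (R1)--(R3), and never through their
stationary lifts. It thus applies, with $\Phi$ the identity, to every
smooth structure on the ball that equals $\Jst$ near $0$ and on $\cZ$,
preserves $\cH$, and satisfies the taming inequality. Among these are all
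sufficiently $\cC^0$-small deformations of the kind constructed in
\cite{PS}, Example 4.8, which are not very nice.
\end{rem}

\begin{rem}
Under the hypotheses of Theorem \ref{main}, $f_v$ is the only extremal disk
with its center and direction. Indeed, suppose that $\lambda=1$ in the
proof of Proposition \ref{extremal}. The function
$u\circ g-\log|\z|^2\le0$ extends subharmonically across $0$. Its value
there is its upper limit, which is $0$ because $r_t/t\to1$, so it vanishes
identically. By \eqref{lap} and Proposition \ref{psh}\,(i), $g$ maps
$\D\setminus\{0\}$ into a single leaf, which is that of $f_v$ because
$v_t\to v$. Hence $g=f_v\circ k$, with $k$ holomorphic and $|k(\z)|=|\z|$.
So $k$ is a rotation, and $g'(0)=f_v'(0)$ forces $g=f_v$.
\end{rem}

\end{document}
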